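\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact phase diagram and the limits of superuniversality for a self-driven particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a massive active walker which responds to the logarithmic gradient of a chemical that it secretes. An approximate theory due to Grima predicts a dynamical transition and a renormalization of the diffusion coefficient, both independent of dimension and noise. In one dimension, where memory cannot be neglected, we prove the phase diagram for every noise amplitude. The walker is diffusive below the predicted critical coupling, spreads as $t^{3/2}$ at it, and accelerates exponentially above it. The predicted critical exponent and amplitude are exact. The predicted diffusion coefficient is not: we calculate a noise-dependent correction at first order in the coupling. In two or more dimensions the point-source limit is exactly solvable, but above two dimensions its critical coupling depends on how the limit is taken.
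\end{abstract}

\maketitle

An active walker modifies the landscape on which it moves, and so interacts with its own past \cite{Schweitzer}. It shares this feature with reinforced and self-avoiding walks \cite{Pemantle}. When the landscape is a diffusing chemical, the walker serves as a model of a chemotactic cell \cite{Tsori,Newman} or of a swimming droplet \cite{Daftari}.

Most work on a single such walker assumes a force linear in the chemical gradient. This case has been treated at weak coupling \cite{Newman}, at weak noise \cite{Grima05} and, for a chemical that does not decay, by simulations and scaling arguments \cite{Sengupta,Romano}. For a logarithmic response, Grima \cite{Grima06} expanded the recent trajectory to first order in time and obtained a Langevin equation with renormalized friction. He concluded that the dynamics is superuniversal, meaning independent of dimension, and also independent of the noise amplitude. He argued that corrections are small for $d\gg2$, but could not calculate them. To our knowledge this remains the only theory of the logarithmic model. In this article we keep the entire memory and determine which of its conclusions are exact.

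Consider a walker at position ${\bf x}_t$ and a concentration $\phi$ obeying
\begin{align}
m\ddot{\bf x}_t+\dot{\bf x}_t&=\boldsymbol{\xi}(t)+\kappa\alpha\nabla\ln\phi({\bf x}_t,t),\label{e1}\\
\partial_t\phi&=D_1\nabla^2\phi-\lambda\phi+\beta\,\delta({\bf x}-{\bf x}_t).\label{e2}
\end{align}
Here $\boldsymbol{\xi}=\sqrt{2D_0}\,\dot{\bf W}$ with ${\bf W}$ a standard Brownian motion, and $\E$ denotes the noise average. The constants $m,D_0,D_1,\lambda,\beta$ are arbitrary positive numbers. The sign $\kappa=1$ gives self-attraction and $\kappa=-1$ self-repulsion. We combine both cases in the signed coupling
\begin{equation}
f=-\frac{\kappa\alpha}{2D_1}.
\end{equation}
The walker rests at the origin for $t\le0$, so the initial field is its steady cloud. The effective equation of Ref.~\cite{Grima06}, and the resulting diffusion coefficient for $f<1$, are
\begin{equation}\label{G}
m\ddot{\bf x}^G_t+(1-f)\dot{\bf x}^G_t=\boldsymbol{\xi}(t),\qquad D_R^G=\frac{D_0}{(1-f)^2}.
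\end{equation}

Let ${\bf v}_t=\dot{\bf x}_t$, and let $\bar{\bf v}_s=({\bf x}_t-{\bf x}_{t-s})/s$ be the mean velocity over the last $s$ units of time. Solving Eq.~(\ref{e2}) with the heat kernel turns Eq.~(\ref{e1}) into
\begin{equation}\label{exact}
m\dot{\bf v}_t=-{\bf v}_t+f{\bf U}_t+\boldsymbol{\xi}(t),\qquad {\bf U}_t=\langle\bar{\bf v}_s\rangle .
\end{equation}
The brackets denote a normalized average over the age $s>0$ of the chemical, with weight
\begin{equation}\label{weight}
g_t(s)=s^{-d/2}\exp\left[-\lambda s-\frac{s|\bar{\bf v}_s|^2}{4D_1}\right].
\end{equation}
For $d=1$ the field has a kink at the walker, and Eq.~(\ref{exact}) uses the mean of the two one-sided slopes. Grima's approximation is ${\bf U}_t={\bf v}_t$.

For $d\ge2$ the weight is not integrable at $s=0$, and a cutoff $\tau$ is needed. One may discard ages $s<\tau$, as in Ref.~\cite{Sengupta} and in the discrete scheme of Ref.~\cite{Grima06}. One may instead smear the source into a Gaussian, which replaces $s$ by $s+\tau$ in the heat kernel \cite{Daftari,Romano} and gives ${\bf U}_t=\langle\bar{\bf v}_s\,s/(s+\tau)\rangle$.

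In both schemes ${\bf U}_t$ is locally Lipschitz in the velocity path, and $|{\bf U}_t|\le\sup_{u\le t}|{\bf v}_u|$. For a given noise path and a bounded time interval, the velocities are therefore bounded and equicontinuous uniformly in $\tau$. As $\tau\to0$ the total weight diverges, while that of the ages above any fixed $h$ stays bounded. For $s\le h$ the exponential factor is $1+O(h)$ and $\bar{\bf v}_s$ is uniformly close to ${\bf v}_t$. Letting $h\to0$ after $\tau\to0$ shows that ${\bf U}_t-\Theta{\bf v}_t\to0$ uniformly. Here $\Theta=1$ for the age cutoff, whereas for the smeared source
\begin{equation}
\Theta=\lim_{\tau\to0}\frac{\int_0^h s\,(s+\tau)^{-d/2-1}ds}{\int_0^h(s+\tau)^{-d/2}ds}=\frac2d .
\end{equation}
By Gronwall's inequality the trajectory converges, on every bounded time interval, to the solution of Eq.~(\ref{G}) with $f$ replaced by $\Theta f$. Thus Grima's argument for $d\gg2$ is exact for all $d\ge2$ with his cutoff. A smeared source of vanishing size instead gives the critical coupling $\alpha_c=dD_1$.

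We now turn to $d=1$. No cutoff is needed, chemical of all ages contributes, and Eq.~(\ref{exact}) is nonlinear and non-Markovian. Our main result consists of four statements, which are proved in the Appendix.

(i) \emph{Diffusive phase.} For every $f<1$, including arbitrarily strong attraction, the limit $D_R=\lim_{t\to\infty}\E x_t^2/2t$ exists and $0<D_R<\infty$. As $T\to\infty$, the process $x_{Tt}/\sqrt T$ converges in law to Brownian motion with diffusion coefficient $D_R$.

(ii) \emph{Critical region.} Let $x^G$ solve Eq.~(\ref{G}) from rest with the same noise. There are constants $f_0<1$ and $C$, depending only on $m\lambda$ and $D_0/D_1$, such that
\begin{equation}\label{window}
\frac{\E(x_t-x_t^G)^2}{\E(x^G_t)^2}\le C\left(\frac1{\sqrt{\lambda t}}+\sqrt{1-f}\right)
\qquad(f_0\le f\le1,\ \lambda t\ge1).
\end{equation}
In particular,
\begin{equation}\label{crit}
D_R=\frac{D_0}{(1-f)^2}\left[1+O\big((1-f)^{1/4}\big)\right]\qquad(f\uparrow1).
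\end{equation}
At $f=1$, $x_t/t^{3/2}$ is asymptotically Gaussian with variance $2D_0/3m^2$.

(iii) \emph{Runaway phase.} For every $f>1$, with probability one, $v_t\,e^{-(f-1)t/m}$ converges to a finite nonzero limit.

(iv) \emph{Failure of superuniversality.} As $f\to0$,
\begin{equation}\label{k}
D_R=D_0\,[1+2kf+o(f)],\qquad
k=1-\frac1{2D_1}\E_0\big[\langle s\bar v_s^2\rangle-\langle\bar v_s\rangle\langle s\bar v_s\rangle\big],
\end{equation}
where $\E_0$ refers to a free walker with stationary velocity. As $D_0/D_1\to0$,
\begin{equation}\label{k1}
k=1-k_1(m\lambda)\frac{D_0}{D_1}+o\Big(\frac{D_0}{D_1}\Big),\qquad
k_1>0,\qquad \lim_{m\lambda\to0}k_1=1-\frac2\pi .
\end{equation}
Equation~(\ref{G}) would give $k=1$. Hence $D_R/D_0$ depends on both the noise and the dimension.

These results have a simple physical origin. A fast walker outruns its cloud, and senses only chemical of age $s\lesssim D_1/v^2$. Its velocity hardly changes over so short a time, so $U_t\approx v_t$. Typical speeds diverge as $f\uparrow1$, which is why the critical properties are those of Eq.~(\ref{G}). Away from the transition the speed is moderate, and fluctuations of the old trajectory affect the force.

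This picture is not sufficient at criticality. A one-dimensional walker must slow down whenever it turns, and it spends a time of order $\sqrt t$ at low speed. The impulse received from the old trail during this time could be as large as the impulse of the noise. We show that the contributions of successive slow periods cancel, by coupling the walker to its mirror image. The technique of coupling different pasts through Girsanov's theorem, and restarting after a failure, comes from Refs.~\cite{EMS,Mattingly,Hairer,Bakhtin}. The power-law test functions follow Lamperti \cite{Lamperti}. The estimates on the logarithmic force, and their use uniformly up to $f=1$, are specific to the present problem.

The one-dimensional simulations of Ref.~\cite{Grima06} were fitted by $D_R=D_0(1-kf)^{-2}$, with $k=0.81$ or $0.87$ depending on the time step. The deviation from unity was attributed in significant part to numerical error. Equation~(\ref{k1}) shows that the continuum model itself has a deviation of this sign. It does not predict the fitted values, since those runs used $D_0=D_1$, finite couplings, and time steps much larger than $m$.

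The contrast with linear response is instructive. There, the ballistic phase predicted at weak noise \cite{Grima05} was later argued, for a chemical without decay, to be a transient which noise eventually ends \cite{Sengupta}. With logarithmic response the propulsive force keeps growing with the speed. By (i) and (iii), no amount of noise removes or shifts the transition.

Logarithmic sensing is a standard description of chemotactic cells \cite{Keller}, and two limitations matter for that application. Our constants depend on $m>0$, and we make no claim about $m=0$. For $d\ge2$ we removed the cutoff before taking long times, so a cell of fixed size remains a separate problem.

\section*{Appendix}

We take $d=1$ and choose units with $\lambda=4D_1=1$. Put $\mu=1/m$ and $w=\mu\sqrt{2D_0}\,W$, with $w=0$ at negative times. With $R_t=U_t-v_t$, the equation of motion is
\begin{equation}\label{sde}
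dv=\mu(fU-v)\,dt+dw=\mu\,[fR-(1-f)v]\,dt+dw .
\end{equation}
Positive constants $c,C$ may change from line to line. They do not depend on time or on the history, and they are uniform for $f$ in compact subsets of the range under discussion.

\emph{1. Bounds on the force.} Write $y_s=\sqrt s\,\bar v_s$ and $Z_t=\int_0^\infty g_t(s)ds$. Then
\begin{equation}\label{g}
g_t(s)=s^{-1/2}e^{-s-y_s^2},\qquad g_t(s)|\bar v_s|\le s^{-1}e^{-s-y_s^2/2}.
\end{equation}
Suppose that $|v|\le V$ on $[t-h,t]$, with $h\le1$. The ages $s\le h(1+V)^{-2}$ give $Z_t\ge c\sqrt h/(1+V)$. Jensen's inequality gives $\langle y_s^2\rangle\le\ln\langle e^{y_s^2}\rangle=\ln(\sqrt\pi/Z_t)$. Consequently, whatever the earlier path,
\begin{equation}\label{old}
\big|U_t-\langle\bar v_s1_{s\le h}\rangle\big|\le Ch^{-1/2}\ln^{1/2}\frac{2+V}{h}.
\end{equation}

The derivative of $U_t$ along a perturbation $\delta v$ of the velocity path is
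\begin{equation}\label{der}
\langle(1-2y_s^2)\,\overline{\delta v}_s\rangle+2U_t\langle\sqrt s\,y_s\,\overline{\delta v}_s\rangle .
\end{equation}
If $|v|$ and $|v+\delta v|$ are at most $V$ on $[t-1,t]$, then $|U_t|$ and $1/Z_t$ are $O(1+V)$ along the interpolation between the two paths. Hence
\begin{equation}\label{lip}
|U_t[v+\delta v]-U_t[v]|\le C(1+V)^2\int_0^\infty(1+s^{-1/2})e^{-s}|\overline{\delta v}_s|\,ds .
\end{equation}
Together with $|U_t|\le\sup_{u\le t}|v_u|$, this gives a unique global solution for every continuous $w$.

We measure the recent noise and the size of the state by
\begin{equation}
b_t=1+\sup_{u<u'\le t}e^{-(t-u)/20}\frac{|w_{u'}-w_u|}{(u'-u)^{1/3}},\qquad A_t=|v_t|+b_t .
\end{equation}
We have $b_{t-s}\le e^{s/20}b_t$ for $s\ge0$. For $0\le s\le1$ we also have $b_{t+s}\le e^{-s/20}b_t+\eta$, where $\eta-1$ is the $1/3$-H\"older seminorm of $w$ on $[t,t+1]$. The variable $\eta$ is independent of the past and has all moments.

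For any $f$ and $0\le s\le1$, we claim that
\begin{gather}
|U_t|\le CA_t,\qquad cA_t\le A_{t+s}\le C(A_t+b_{t+s}),\label{A1}\\
|v_t-v_{t-s}|\le C(sA_t+s^{1/3}b_t),\label{A2}\\
U_t=\theta_tv_t+O(A_t^{2/3}),\qquad0\le\theta_t\le1.\label{A3}
\end{gather}
Fix $T$ and let $\Gamma=1+\sup_{t\le T}|U_t|/A_t$, which is finite. For $t\le T$, Eq.~(\ref{sde}) shows that $V=\sup_{[t-h,t]}|v|$ satisfies
\[
V\le|v_t|+Ch\Gamma(V+b_t)+Cb_t .
\]
The choice $h=c/\Gamma$ gives $V\le CA_t$, and Eq.~(\ref{old}) then gives $|U_t|\le C\Gamma^{3/4}A_t$. Thus $\Gamma\le C\Gamma^{3/4}$, so $\Gamma\le C$. Gronwall's inequality, applied forwards and backwards, completes Eqs.~(\ref{A1}) and (\ref{A2}). Finally, Eqs.~(\ref{old}) and (\ref{A2}) with $h=1/A_t$ give Eq.~(\ref{A3}), with $\theta_t=\langle1_{s\le h}\rangle$.

A \emph{history} $\omega$ will mean a solution from rest, up to some time, for some locally $1/3$-H\"older driving path. We write $\E_\omega$ for the average over its continuation, with the clock reset to zero, and $\E_n$ for the average conditioned on the past at time $n$. For $f\le1$ and integer $q\ge1$, It\^o's formula and Eq.~(\ref{A3}) give
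\[
\frac{d}{dt}\E_\omega v_t^{2q}\le-2q\mu\min(1,1-f)\,\E_\omega v_t^{2q}+C\,\E_\omega A_t^{2q-1/3}.
\]
Since $\E_\omega b_t^q\le C(1+e^{-ct}b_0^q)$, the H\"older and Young inequalities yield, for every $q\ge1$,
\begin{equation}\label{mom}
\E_\omega A_t^q\le C(A_0+t^3)^q\quad(f\le1),\qquad
\E_\omega A_t^q\le C(1+e^{-ct}A_0^q)\quad(f<1).
\end{equation}

\emph{2. A fast walker.} Let $u=|v_t|$ be large, and suppose that $b_t\le C_0u$ for a fixed $C_0$. By Eq.~(\ref{A2}) there is a constant $h\le1$ such that $|v_{t-s}-v_t|\le u/2$ for $s\le h$. Assume that
\begin{equation}\label{S}
|x_t-x_{t-s}|\ge|x_t-x_{t-h}|\qquad(h\le s\le4\ln u).
\end{equation}
This holds, in particular, if $v$ has no zero in $[t-4\ln u,t]$. Then $y_s^2\ge cu^2/\ln u$ for these ages. Older ages are controlled by the factor $e^{-s}$ in Eq.~(\ref{g}), so
\begin{equation}\label{tail}
\int_h^\infty g_t(s)(u+|\bar v_s|)\,ds\le Cu^{-3}.
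\end{equation}
For $s\le h$ we have $y_s^2\ge su^2/4$. Using $Z_t\ge c/u$ and Eq.~(\ref{A2}), we obtain
\begin{equation}\label{fast}
|R_t|\le Cu\int_0^hs^{-1/2}e^{-su^2/4}(su+s^{1/3}b_t)\,ds+Cu^{-2}\le Cb_tu^{-2/3}.
\end{equation}

For $f\le1$, condition (\ref{S}) holds automatically once $u\ge Cb_t^2$ with $C$ large. Indeed, if $v$ had a zero in $[t-4\ln u,t]$, then $|v|$ would rise from $u/2$ to $u$ on a subinterval, while staying between these values. There $b\le u^{1/5}b_t\le u^{7/10}$, and the drift $-\mu(1-f\theta)v$ opposes the rise. Equation~(\ref{A3}) would give $u/2\le Cu^{7/10}\ln u$, which is false for large $u$. When $u<Cb_t^2$ we simply use $|R_t|\le CA_t$ and $A_t\le Cb_t^2$. In all cases,
\begin{equation}\label{R}
|R_t|\le Cb_t^4A_t^{-2/3}\qquad(f\le1).
\end{equation}

\emph{3. Coupling two histories.} Suppose that two velocity paths agree on $[t-\ell,t]$, with $\ell\ge1$. By Eq.~(\ref{g}), the numerators and denominators of $U_t$ and $U'_t$ differ by $O(e^{-\ell})$. Both denominators exceed $c/A_t$. Hence
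\begin{equation}\label{forget}
|U_t-U_t'|\le Ce^{-\ell}A_t^2 .
\end{equation}

Let $f\le1$, fix $M$, and take two histories with $A_0,A_0'\le M$. We construct a joint continuation, called an \emph{attempt}, with a failure time $\zeta\in\{L,L+1,\dots,\infty\}$ such that
\begin{equation}\label{att}
\begin{gathered}
v=v'\ \text{on }[1,n]\ \text{whenever }L\le n<\zeta,\\
P(\zeta=\infty)\ge p>0,\qquad P(\zeta=n)\le Ce^{-n/2}.
\end{gathered}
\end{equation}
The integer $L\ge2$ and the constants may depend on $M$.

Set $\tilde v_t=v_t-(1-t)_+v_0$, and define $\tilde v'$ likewise. On $[0,L]$ their laws have Girsanov densities $\Lambda,\Lambda'$ with respect to the law $\nu$ of $w$. Let $\mathcal E$ be the set of paths with
\[
|\tilde v_u-\tilde v_{u'}|\le\min(1,|u-u'|^{1/3})\qquad\text{for all }u,u'\in[0,L].
\]
It contains a centered H\"older ball, so $\nu(\mathcal E)>0$. On $\mathcal E$ both drifts are bounded independently of $L$, by Eq.~(\ref{old}). Therefore $\int_{\mathcal E}(1/\Lambda+1/\Lambda')d\nu\le2e^{CL}$, and the Cauchy--Schwarz inequality gives
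\begin{equation}\label{overlap}
\int_{\mathcal E}\min(\Lambda,\Lambda')\,d\nu\ge\tfrac12\nu(\mathcal E)^2e^{-CL}=:2p .
\end{equation}
We can thus arrange that $\tilde v=\tilde v'\in\mathcal E$ with probability at least $2p$. If this does not happen we set $\zeta=L$. If it does, then $A_L\le C$ independently of $L$, because $w$ differs from $\tilde v$ by the integral of a bounded drift.

On each later interval $[n,n+1]$ we couple the two velocity paths maximally, and set $\zeta=n+1$ at the first disagreement. By Girsanov's formula and Eq.~(\ref{forget}), the relative entropy of the two conditional laws is at most $Ce^{-2n}A_n^4$. By Pinsker's inequality the step fails with probability at most $Ce^{-n}A_n^2$. Given success up to time $L$, Eq.~(\ref{mom}) bounds the mean of this quantity by $Ce^{-n}n^6$. Choosing $L$ so that the sum over $n\ge L$ is below $1/2$ proves Eq.~(\ref{att}). After a failure the walkers continue independently.

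\emph{4. Proof of (i).} Let $f<1$ and start from any two histories. Put $\mathcal V=A^2+A'^2$. By Eq.~(\ref{mom}), for large $M$ the mean of $\mathcal V$ is at least halved over a fixed integer time, unless $A,A'\le M$. The waiting time $S$ until $A,A'\le M$ therefore satisfies $\E e^{cS}\le C\mathcal V_0$. We then make an attempt, and repeat the procedure if it fails.

Let $S'$ be the duration of a failed attempt plus the following wait. Equations~(\ref{mom}) and (\ref{att}) and the Cauchy--Schwarz inequality give $\E[e^{cS'};\zeta<\infty]\le C$ for small $c$. By H\"older's inequality this is at most $1-p/2$ for a smaller $c$. Summing over the number of failures gives
\begin{equation}\label{mix}
P(v_u\ne v'_u\text{ for some }u\ge t)\le Ce^{-ct}(A_0^2+A_0'^2).
\end{equation}
Take the second history to be the mirror image of the first. Since $v$ and $U$ are odd under reflection, Eq.~(\ref{mix}) at time $t/2$ and Eq.~(\ref{forget}) give
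\begin{equation}\label{decay}
|\E_\omega v_t|+|\E_\omega U_t|\le Ce^{-ct}A_0^2 .
\end{equation}

For the walker started from rest, the increments $X_n=x_{n+1}-x_n$ are centered and have bounded moments of every order. By Eq.~(\ref{mix}) they are strongly mixing at an exponential rate. By Eq.~(\ref{decay}), $|\E X_nX_{n+j}|\le Ce^{-cj}$. Applying Eq.~(\ref{mix}) to the resting history and the history at an arbitrary later time shows that $\E X_nX_{n+j}$ is a Cauchy sequence in $n$. Hence $D_R$ exists and is finite.

To see that $D_R>0$, add $\delta v_u=T^{-1/2}\min(u,1)$ to the velocity for $u\ge0$. By Eq.~(\ref{lip}), the new path solves Eq.~(\ref{sde}) with an extra drift $O(T^{-1/2}A_u^2)$. Its law on $[0,T]$ thus has bounded relative entropy with respect to the original law. If $D_R=0$, the event $x_T>\sqrt T/2$ would have probability tending to one under the new law and to zero under the old. This contradicts the entropy bound.

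We now use Herrndorf's theorem \cite{Herrndorf} in the following form. Let a centered sequence have bounded fourth moments and exponentially decaying strong mixing coefficients. If its partial sums satisfy $\E x_n^2/n\to\sigma^2>0$ and $\sup_{n,j}\E(x_{n+j}-x_j)^2/n<\infty$, then they obey the functional central limit theorem. All these conditions hold here. Non-integer times are covered because $\max_{n\le N}A_n=o(\sqrt N)$ in probability.

\emph{5. Proof of (ii).} Put $\epsilon=1-f\in[0,\epsilon_0]$, with $\epsilon_0$ small. All constants in this part are independent of $\epsilon$. We shall prove that $I_t=\int_0^tR_u\,du$ satisfies
\begin{equation}\label{I}
\E I_t^2\le C(1+\sqrt t+t\sqrt\epsilon).
\end{equation}
This implies Eq.~(\ref{window}), because
\[
x_t-x^G_t=\mu f\int_0^te^{-\mu\epsilon(t-u)}I_u\,du,\qquad
\E(x_t^G)^2\ge c\,t\min(t,1/\epsilon)^2 .
\]

\emph{(a) Cancellation over a unit time.} Define
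\[
\rho_n=\int_n^{n+1}R_t\,dt,\qquad Y_n=A_n^{-5/3}+\epsilon A_n^{-2/3}.
\]
We first show that
\begin{equation}\label{rho}
|\rho_n|\le Cb_{n+1}^8Y_n .
\end{equation}
Write $u=|v_n|$ and $b=b_{n+1}$. If $u\le C_1b^4$, the claim follows from Eqs.~(\ref{A1}) and (\ref{R}). Otherwise Eqs.~(\ref{sde}) and (\ref{R}) bound the oscillation of $v$ on $[n-1,n+1]$ by $\Omega=C(\epsilon u+b^4)$. This is at most $u/2$ when $C_1$ is large and $\epsilon_0$ is small.

Let $g(s)=s^{-1/2}e^{-s-su^2}$. For $s\le1$ and $t\in[n,n+1]$,
\[
|g_t(s)-g(s)|\le C\,\frac{\Omega}{u}\,s^{-1/2}e^{-su^2/8}.
\]
Together with Eqs.~(\ref{A2}) and (\ref{tail}), this gives
\[
R_t=\frac{\int_0^1g(s)(\bar v_s-v_t)\,ds}{\int_0^1g(s)\,ds}+O(\Omega bu^{-5/3}).
\]
For $r\le1$ the integral $\int_n^{n+1}(v_{t-r}-v_t)dt$ reduces to two boundary terms, whose difference is at most $r\Omega$. The first term of $R_t$ therefore integrates to $O(\Omega u^{-2})$, which proves Eq.~(\ref{rho}).

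\emph{(b) Test functions.} With $\gamma=e^{-\mu\epsilon}$, Eqs.~(\ref{sde}), (\ref{R}) and (\ref{rho}) give
\[
v_{n+1}=\gamma v_n+G_n+O(b_{n+1}^8Y_n).
\]
Here $G_n$ is a centered Gaussian independent of the past, with variance $\sigma_\epsilon^2$ between $c$ and $C$. Suppose that $|\psi^{(j)}(v)|\le C(1+|v|)^{a-j}$ for $j=1,2,3$, with $0<a\le2$. Taylor's formula and $(1+|v|)^{-1}\le b/A$ give, for all large $q$,
\begin{equation}\label{taylor}
\E_n\psi(v_{n+1})=\psi(\gamma v_n)+\tfrac12\sigma_\epsilon^2\psi''(\gamma v_n)+O(b_n^qA_n^{a-1}Y_n).
\end{equation}
We also have $A_{n+1}\ge cA_n$ and $\E_nb_{n+1}^q\le2e^{-q/20}b_n^q+C_q$. Thus, for all large $q$ and $0\le a\le2$,
\begin{equation}\label{drop}
\E_n[b_{n+1}^qA_{n+1}^{-a}]\le\tfrac12b_n^qA_n^{-a}+C_qA_n^{-a}.
\end{equation}
Fix such a $q$. The choice $\psi=v^2$ gives $\E v_{n+1}^2\le(1-c\epsilon)\E v_n^2+C$, so
\begin{equation}\label{second}
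\E A_n^2\le C\min(1+n,1/\epsilon).
\end{equation}

\emph{(c) The mean future impulse.} Let $\chi_N(\omega)=\E_\omega\sum_{n<N}\rho_n$. We claim that, uniformly in $N$,
\begin{equation}\label{chi}
|\chi_N(\omega)|\le Cb_0^qA_0^{1/3}.
\end{equation}
For $\psi_1=(1+v^2)^{1/6}$, Eq.~(\ref{taylor}) gives
\[
\E_n\psi_1(v_{n+1})\le\psi_1(v_n)-cY_n+Cb_n^qA_n^{-2/3}Y_n .
\]
At large $|v_n|$ the negative term comes from concavity and from the factor $\gamma$. At bounded $|v_n|$ the last term absorbs the others.

Set $\Psi_n=\psi_1(v_n)+c'b_n^qY_n$, with $c'$ small. By Eq.~(\ref{drop}) there is an $M$ such that $\E_n\Psi_{n+1}\le\Psi_n-cb_n^qY_n$ whenever $A_n>M$. By Eq.~(\ref{rho}), the mean sum of $|\rho_n|$ before the first visit to $\{A\le M\}$ is then at most $C\Psi_0$. Let $\mathcal M$ be the supremum of $|\chi_N(\omega)|$ over $A_0\le M$ and $N\le N_0$. It is finite for each $N_0$, and for every history
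\[
|\chi_N(\omega)|\le\mathcal M+C\Psi_0\qquad(N\le N_0).
\]

Now let $A_0\le M$, and make one attempt to couple $\omega$ to its mirror image. Write $\omega_\zeta,\omega'_\zeta$ for the histories at failure. Since $\chi_N$ is odd under reflection,
\[
2\chi_N(\omega)=\E\sum_{n<\min(\zeta,N)}(\rho_n-\rho_n')
+\E\big[\chi_{N-\zeta}(\omega_\zeta)-\chi_{N-\zeta}(\omega'_\zeta);\ \zeta<N\big].
\]
In the sum, the terms with $n<L$ contribute $O(1)$. Those with $L\le n<\zeta-1$ are $O(e^{-n}A_{n+1}^2)$, by Eq.~(\ref{forget}). The term $n=\zeta-1$, and also $\E[\Psi_\zeta+\Psi'_\zeta;\zeta<\infty]$, are bounded by Eqs.~(\ref{mom}) and (\ref{att}) and the Cauchy--Schwarz inequality. Hence
\[
2\mathcal M\le C+2(1-p)\mathcal M .
\]
So $\mathcal M\le C$ independently of $N_0$, and Eq.~(\ref{chi}) follows.

\emph{(d) Time spent at low speed.} Put $Q_N=\sqrt N+N\sqrt\epsilon$. We claim that
\begin{equation}\label{occ}
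\sum_{n<N}\E A_n^{-4/3}\le CQ_N .
\end{equation}
Let $\psi_2$ be the even function with $\psi_2(0)=0$ and $\psi_2''=(1+v^2)^{-2/3}$. It grows linearly at infinity. Set $\Phi_n=\psi_2(v_n)-C'b_n^qA_n^{-5/3}$. Choose $C'$ and then $M$ large. Equation~(\ref{taylor}) with $a=1$ and Eq.~(\ref{drop}) give
\begin{equation}\label{Phi}
\E_n\Phi_{n+1}-\Phi_n\ge cA_n^{-4/3}-C1_{A_n\le M}-C_2\epsilon b_n^qA_n .
\end{equation}
By Eq.~(\ref{second}), both $\E\psi_2(v_N)$ and $\epsilon\sum_{n<N}\E b_n^qA_n$ are $O(Q_N)$. It remains to bound the number of visits to $\{A\le M\}$.

The function $\Phi^+=\max(\Phi-\psi_2(M),0)$ vanishes on that set. Outside it we apply Jensen's inequality to Eq.~(\ref{Phi}). In both cases
\[
J_n:=\E_n\Phi^+_{n+1}-\Phi^+_n+C_2\epsilon b_n^qA_n\ge0,
\qquad\text{and}\qquad\sum_{n<N}\E J_n\le CQ_N .
\]

Starting from $A_0\le M$, consider the velocity path which goes linearly to a value $K\ge M$ in unit time and then stays there. Require the deviation of $v$ from this path to lie in $\mathcal E$, with $L$ replaced by an integer $T$. As in Eq.~(\ref{overlap}), this event has probability at least $c(K,T)>0$. On it, Eq.~(\ref{g}) gives $|R_t|\le1+CK^2e^{-t}$ for $t\ge2$. If $\epsilon_0K\le1$, Eq.~(\ref{sde}) then gives $b_T\le C+C(K)e^{-T/20}$, with the first constant independent of $K$. Choosing $K$ large, then $T$ large, and reducing $\epsilon_0$, we obtain $\Phi_T^+\ge1$ on this event.

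It follows that $\E_n\sum_{j<T}J_{n+j}\ge c$ whenever $A_n\le M$. Thus
\[
\sum_{n<N}P(A_n\le M)\le C\sum_{n<N+T}\E J_n\le CQ_N .
\]
Summing Eq.~(\ref{Phi}) now proves Eq.~(\ref{occ}).

\emph{(e) Conclusion.} Condition on the history $\omega_{n+1}$ at time $n+1$. Equations~(\ref{A1}), (\ref{rho}) and (\ref{chi}) give, for some large $q'$,
\[
\E I_N^2=\sum_{n<N}\E\big[\rho_n^2+2\rho_n\chi_{N-n-1}(\omega_{n+1})\big]
\le C\sum_{n<N}\E\big[b_n^{q'}(A_n^{-4/3}+\epsilon)\big].
\]
Summing Eq.~(\ref{drop}) over $n$ removes the factor $b_n^{q'}$ at the cost of a constant. Equation~(\ref{occ}) then gives Eq.~(\ref{I}) at integer times, and Eq.~(\ref{R}) covers the remaining times.

\emph{6. Proof of (iii).} Let $f>1$, and take any history with $b_0\le M$. By symmetry assume $v_0\ge0$. For large $K\ge M$ put $T=K^{1/4}$, and write $w_t=K\min(t,T)+\tilde w_t$. Require the $1/3$-H\"older seminorm of $\tilde w$ on $[j-1,j]$ to be at most $j$, for every $j\ge1$. These conditions are independent, each has positive probability, and their failure probabilities are summable. They therefore hold together with a positive probability which does not depend on the history.

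On this event $|\tilde w_t|\le(1+t)^2$ and $b_t\le C(K+t)$. The function $z=v-\tilde w$ obeys
\[
\dot z=\mu(fU-v)+K1_{t<T}.
\]
By Eq.~(\ref{A3}) there is a small constant $a\le1/2$ such that, for large $K$, $\dot z\ge K/2$ whenever $t<T$ and $|z|\le aK$. Hence $z\ge aK$ on $[1,T]$, and in particular $z$ exceeds $\ell(t)=aK/2+t^3$ there.

Suppose that $z$ first meets $\ell$ at a time $t>T$. Then $v\ge\ell/2>0$ on $[1,t]$, and $u=v_t$ lies between $\ell(t)/2$ and $2\ell(t)$. Thus $4\ln u\le t-1$ and $b_t\le C_0u$, with $C_0$ independent of $K$. Equation~(\ref{fast}) gives
\[
\dot z\ge\mu(f-1)u-Cu^{1/3}>3t^2=\dot\ell ,
\]
which is impossible at a first meeting. So $v_t\ge t^3/2$ for all $t\ge1$.

The event $|v_t|/t^2\to\infty$ therefore has conditional probability at least $p(M)>0$ whenever $b_n\le M$. By Fatou's lemma, $\liminf b_n<\infty$ almost surely. L\'evy's zero--one law now shows that the event has probability one.

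On this event $x_t$ is eventually monotone and unbounded, so Eq.~(\ref{S}) holds at all large times. Also $b_t=O(t)$ almost surely, by the Borel--Cantelli lemma. Equation~(\ref{fast}) shows that $R_t\to0$. With $r=\mu(f-1)$, integration of Eq.~(\ref{sde}) gives
\[
v_t=\Xi\,e^{rt}+O(t),\qquad\Xi=\int_0^\infty e^{-ru}(\mu fR_u\,du+dw_u).
\]
Since $|v_t|/t^2\to\infty$, the limit $\Xi$ is nonzero.

\emph{7. Proof of (iv).} Let $|f|\le1/2$. We have $x_t=\sqrt{2D_0}\,W_t+f\int_0^tU_u\,du-mv_t$, and Eq.~(\ref{decay}) gives $\E(\int_0^tU_u\,du)^2\le Ct$. Hence, for $t\ge1$,
\begin{equation}\label{weak}
\frac{\E x_t^2}{2t}=D_0+\frac{f\sqrt{2D_0}}t\int_0^t\E[W_uU_u]\,du+O(f^2+t^{-1/2}).
\end{equation}
Let $v^0$ be the solution at $f=0$ with the same noise, and put $U^0=U[v^0]$. The difference $v_t-v_t^0=\mu f\int_0^te^{-\mu(t-u)}U_u\,du$ is $O(f)$ in every $L^q$, uniformly in $t$. By Eq.~(\ref{lip}), so is $U_t-U_t^0$. By Eq.~(\ref{decay}), the increments of $W$ before time $t-\ell$ contribute $O(e^{-c\ell})$ to both $\E[W_tU_t]$ and $\E[W_tU^0_t]$. Thus
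\[
|\E[W_tU_t]-\E[W_tU_t^0]|\le C(|f|\sqrt\ell+e^{-c\ell}),
\]
and the left side tends to zero with $f$, uniformly in $t$.

By Gaussian integration by parts, $\E[W_tU^0_t]$ is the mean of the derivative (\ref{der}) along $\delta v_u=\sqrt{2D_0}(1-e^{-\mu u})$, $u\ge0$. As $t\to\infty$, $\overline{\delta v}_s\to\sqrt{2D_0}$ and $v^0$ becomes stationary. The bound (\ref{lip}) supplies uniform integrability, so $\E[W_tU_t^0]\to\sqrt{2D_0}\,k$. Substitution in Eq.~(\ref{weak}) proves Eq.~(\ref{k}).

The free velocity is $\sqrt{D_0}$ times a fixed Gaussian process. As $D_0\to0$, the normalized weight tends to the density $e^{-s}/\sqrt{\pi s}$. The free mean square displacement over a time $s$ is $2D_0H(s)$, where $H(s)=s-m(1-e^{-s/m})$. Dominated convergence, using $Z_t\ge c/(1+V)$, gives the expansion (\ref{k1}) with
\begin{equation}\label{k1int}
k_1=\frac1{2\pi}\int_0^\infty\!\!\int_0^\infty\frac{e^{-s-s'}}{\sqrt{ss'}}\;
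\frac{H(s)-H(s')+H(|s-s'|)}{s}\,ds\,ds' .
\end{equation}
For $s=s'+r$ with $r>0$, the sum of the last fraction and its image under $s\leftrightarrow s'$ is
\[
\frac{2s'H(r)-rm(1-e^{-s'/m})(1-e^{-r/m})}{ss'}>\frac{2H(r)-rH'(r)}{s}\ge0 .
\]
The last inequality holds because $H'$ is concave and $H'(0)=0$. Hence $k_1>0$ for every mass.

Finally, $H$ is $1$-Lipschitz, so the last fraction in Eq.~(\ref{k1int}) is bounded by $2$ in absolute value. As $m\to0$, $H(s)\to s$. The substitution $s'/s=\tan^2\vartheta$ then gives
\[
k_1\to\frac2\pi\int_0^{\pi/4}(1-\tan^2\vartheta)\,d\vartheta=1-\frac2\pi .
\]

\end{document}
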